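\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.75in]{geometry}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\sr}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Computing QCD Laplace sum-rules from few correlator values\\ with proven error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
QCD sum-rules can be built from numerically evaluated Feynman integrals, but each evaluation is expensive. We give a sampling rule whose error falls geometrically with the number of evaluations, at a guaranteed rate that does not depend on the loop order. It applies to all two-point diagrams without massless thresholds. The main step is a proof that such diagrams continue through the cut into an explicit domain of the second sheet, fixed by the normal thresholds alone. For pseudoscalar charmonium hybrids, we prove that 40 evaluations give the Laplace, finite-energy, and Gaussian sum-rules with a discretization error below $5\times10^{-9}$ of their perturbative plus dimension-four part. Over a smaller parameter range, Esau and Harnett used more than 200 evaluations and observed relative errors of up to $10^{-5}$--$10^{-4}$, with no bound on the discretization error.
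\end{abstract}

\section{Introduction}

QCD sum-rules relate hadron properties to weighted integrals of a correlator computed within the operator product expansion (OPE)~\cite{SVZ}. When the Wilson coefficients are not known in closed form, programs such as pySecDec~\cite{pySecDec} and AMFlow~\cite{AMFlow} can evaluate them at chosen momenta. One must then decide where to evaluate them, and how many values are enough.

Esau and Harnett~\cite{EH} showed that this approach works for the leading-order pseudoscalar charmonium hybrid correlator. They applied Simpson's rule to 145 points on the cut and 123 points on a circle (62 up to complex conjugation). Comparison with the closed form gave relative errors of at most about $10^{-5}$ for Laplace sum-rules (LSRs) and finite-energy sum-rules (FESRs), and $10^{-4}$ for Gaussian sum-rules (GSRs). The quadrature uncertainty was left unquantified. Numerical loop integrals have since been used in sum-rules at next-to-leading order~\cite{Ray,Wu}.

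There are also several ways to reconstruct a Feynman integral from limited data. Conformal maps and Pad\'e approximants~\cite{FT} and the Stieltjes bootstrap~\cite{Stieltjes} use analyticity on the physical sheet, which by itself does not give geometric convergence on the cut. The Chebyshev method of~\cite{AGP} adapts its sampling to the observed convergence. The Schwinger-parameter method of~\cite{Xu} converges exponentially in examples. To guarantee a rate in advance, one needs to know how far the correlator extends \emph{through} the cut. The Coleman--Norton analysis~\cite{CN} locates the singularities on the real axis, but does not say how close complex second-sheet singularities can come.

In this article, we give an explicit singularity-free domain that holds at every loop order (Theorem~\ref{thm:domain}). We have not found such a statement in the literature. From it we derive a stable sampling rule that reaches accuracy $\delta$ with $O(\log(1/\delta))$ evaluations (Theorem~\ref{thm:rule}). We then bound all constants for the example of~\cite{EH} (Theorem~\ref{thm:hybrid}).

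The tools are known. We use complex dilation, developed for Schr\"odinger operators in~\cite{ABC} and for relativistic kinetic energies in~\cite{Weder}; a form of time-ordered perturbation theory that contains only connected cuts, as in~\cite{Capatti,SV}; the reduction to quasi-finite integrals~\cite{Panzer,MPS}; and interpolation at Chebyshev points~\cite{Rivlin} and their analogues on an arc~\cite{BV,DV}. All results below are analytic. No numerical experiment is reported.

\section{Laplace sum-rules}\label{sec:lsr}

Consider a connected graph with line masses $m_e\ge0$, in which the momentum $q$ enters at a vertex $v_0$ and leaves at another vertex $v_1$. A \emph{cut} is the set of lines joining the two sides of a partition of the vertices into two connected parts. Its mass is the sum of the masses of these lines. It is \emph{separating} if $v_0$ and $v_1$ lie on different sides. We call the graph \emph{admissible} if every separating cut has positive mass and no cut consists of a single massless line.

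Throughout, $\Pi(q^2)$ is a finite linear combination of Laurent coefficients in $\epsilon$ of scalar integrals of admissible graphs in $D=4+2\epsilon$ (or $6+2\epsilon,\ldots$) dimensions. The propagator powers are positive integers, the integrals are normalized to be real for $q^2<0$, and the coefficients are real polynomials in $q^2$. Form factors of tensor integrals have this form~\cite{Tarasov}, and condensate lines carry no momentum. The class therefore covers fixed-order Wilson coefficients of heavy-quark correlators, apart from diagrams with a massless threshold.

The \emph{thresholds} $0<M_1<\dots<M_J$ are the masses of the separating cuts of all the graphs involved. We put $M_{J+1}=\infty$ and $z=q^2/M_1^2$. For an entire kernel $K$, define
\begin{equation}\label{sumrule}
 \sr[K,z_0]=\frac{1}{2\pi i}\int_{\Gamma_\eta}K(z)\Pi(z)\,\dd z
 +\frac1\pi\int_{1+\eta}^{z_0}K(z)\Im\Pi(z)\,\dd z .
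\end{equation}
Here $\Gamma_\eta$ is the circle $|z-1|=\eta$, traversed clockwise from the lower lip of the cut to the upper lip. The continuum-subtracted LSR of weight $k$ at Borel scale $\tau$ is~\cite{EH}
\begin{equation}\label{lsr}
 \mathcal R_k(\tau,s_0)=M_1^{2k+2}\,\sr\big[z^ke^{-M_1^2\tau z},\,s_0/M_1^2\big].
\end{equation}

Our example is the pseudoscalar charmonium hybrid correlator~\cite{Govaerts,Berg}, which has the single threshold $M_1=2m_c$. Its imaginary part is $Af_p+Bf_4+Cf_6$, where
\begin{gather}
 f_p=\frac{Z\,(30-115z+166z^2+8z^3+16z^4)-15\ell\,(-2+9z-16z^2+16z^3)}{z^2},\label{fp}\\
 f_4=\sqrt{1-1/z}\,(2z+1),\qquad
 f_6=\sqrt{1-1/z}\;\frac{2z^2-2z+1}{z(z-1)^2},
\end{gather}
with $Z=\sqrt{z(z-1)}$ and $\ell=\log(\sqrt z+\sqrt{z-1})$. Up to a real cubic polynomial, the correlator is $\Pi=A\Pi_p+B\Pi_4+C\Pi_6$, where
\begin{gather}
 \Pi_p=\frac{(z-1)^4}{\pi}\int_1^\infty\frac{f_p(t)\,\dd t}{(t-1)^4(t-z)},\label{Pip}\\
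 \Pi_4=\frac{2}{3\pi}z(2z+1)F(z),\qquad
 \Pi_6=\frac{2}{3\pi}\,\frac{(2z^2-2z+1)F(z)-3}{(z-1)^2},\label{Pi46}
\end{gather}
and $F(z)={}_2F_1(1,1;\frac52;z)$. (The denominator $(z-1)^2$ is that of~\cite{Berg}. It is printed without the square in eq.~(8) of~\cite{EH}, whose eq.~(16) requires the square.) The coefficients are
\begin{equation}
 A=\frac{\alpha_sm_c^6}{120\pi^2},\qquad B=\frac{m_c^2\langle\alpha G^2\rangle}{12},\qquad
 C=\frac{\langle g^3G^3\rangle}{256\pi}.
\end{equation}
The central values of~\cite{EH} are $m_c=1.275\ \gev$, $\alpha_s(m_c)=0.386$, $\langle\alpha G^2\rangle=0.075\ \gev^4$, and $\langle g^3G^3\rangle=0.615\ \gev^6$. We need only that, in units of $\gev^6$,
\begin{equation}\label{ABC}
 1.39\le10^3A\le1.41,\qquad 1.01\le10^2B\le1.02,\qquad 0\le10^4C\le7.7 .
\end{equation}

\section{Methods and results}\label{sec:methods}

\paragraph{Continuation through the cut.}
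Write $E=\sqrt{q^2}$, so that the upper half of the $q^2$-plane is the first quadrant of the $E$-plane. Define
\begin{equation}
\begin{split}
 \mathcal D_j&=\{E:\ \Im E<0,\ |E-M_{j+1}|<M_{j+1}-M_j\}\qquad(j<J),\\
 \mathcal D_J&=\{E:\ \Im E<0,\ \Re E>M_J\}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:domain}
$\Pi$ is analytic for $q^2\notin[M_1^2,\infty)$. For each $j$, it continues analytically from the first quadrant of the $E$-plane, through the interval $(M_j,M_{j+1})$, to all of $\mathcal D_j$.
\end{theorem}

We begin with one convergent integral. For $L$ loops and propagator powers $\nu_e$ with sum $\nu$, let
\begin{equation}\label{schwinger}
 I(q^2)=\int_0^\infty\prod_e\frac{\alpha_e^{\nu_e-1}\dd\alpha_e}{\Gamma(\nu_e)}\;
 \mathcal U^{-D/2}e^{-\mathcal F/\mathcal U},\qquad
 \mathcal F=\mathcal U\sum_em_e^2\alpha_e-q^2\mathcal F_0,
\end{equation}
where $\mathcal U$ and $\mathcal F$ are the Symanzik polynomials. For $0<\theta<\pi/2$, put
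\begin{equation}
 \Sigma_\theta=\{re^{-i\chi}:\ r\ge0,\ \theta\le\chi\le2\theta\},\qquad
 V_\theta=\{E:\Im(e^{i\theta}E)>0\}\setminus\bigcup_{j=1}^J(M_j+\Sigma_\theta).
\end{equation}
The open set $V_\theta$ contains the first quadrant and the interval $(0,M_1)$.

\begin{lemma}\label{lem:dilation}
Let the graph be admissible, let $D>L$ be real, and suppose $I(0)<\infty$. Then $I$ is analytic off $[M_1^2,\infty)$. Moreover, there is an analytic function $I_\theta$ on $V_\theta$ that equals $I(E^2)$ in the first quadrant and satisfies
\begin{equation}\label{apriori}
 |I_\theta(E)|\le I(0)\left(\frac{1+|E|/d}{\cos\theta}\right)^{2\nu-L},
\end{equation}
where $d$ is the distance from $E$ to the complement of $V_\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a positive representation.}
Take $q$ purely temporal and $E$ imaginary. Let $G$ be the $L\times L$ Gram matrix of the spatial loop momenta. The squared spatial momentum $\mathbf k_e^2$ of each line is linear in $G$, and $\sum_e\alpha_e\mathbf k_e^2=\operatorname{tr}\mathcal AG$ with $\det\mathcal A=\mathcal U$. For $D>L$, the matrix gamma integral~\cite{Muirhead} gives
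\begin{equation}
 \mathcal U^{-(D-1)/2}=\int_{G>0}e^{-\operatorname{tr}\mathcal AG}\,\dd\mu(G),\qquad
 \dd\mu\propto(\det G)^{(D-L-2)/2}\,\dd G .
\end{equation}
The measure $\mu$ is positive and homogeneous of degree $L(D-1)/2$. The remaining factor $\mathcal U^{-1/2}e^{q^2\mathcal F_0/\mathcal U}$ in~(\ref{schwinger}) is a Gaussian integral over the Euclidean loop energies. The $\alpha$-integrals then give the propagators $(k_{e0}^2+\omega_e^2)^{-\nu_e}$, where $\omega_e=(m_e^2+\mathbf k_e^2)^{1/2}$. Every massless line lies on a loop, so $\omega_e>0$. All integrands so far are positive, which justifies the interchanges.

At fixed $G$, Fourier transform to vertex times $t_v$, with $t_{v_0}=0$. The external momentum gives a factor $e^{Et_{v_1}}$. A line spanning a time difference $t$ gives a positive combination of the terms
\[
 |t|^n\omega_e^{\,n+1-2\nu_e}e^{-\omega_e|t|},\qquad 0\le n<\nu_e,
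\]
as one sees by applying $-\partial/\partial\omega^2$ repeatedly to $e^{-\omega|t|}/2\omega$.

The hyperplanes $t_v=t_{v'}$, for adjacent vertices $v\ne v'$, divide the space of times into pointed polyhedral cones. An extreme ray of such a cone lies in a one-dimensional intersection of hyperplanes. On it, the times are constant on each of two connected sets of vertices. The ray is therefore spanned by plus or minus the indicator vector of one side of a cut, namely the side not containing $v_0$.

Triangulate each cone without adding rays, and let $g_r\ge0$ be the coordinates along these vectors in one simplicial cone. The time difference across each line has a fixed sign there. Its modulus is thus the sum of the $g_r$ over the cuts containing that line. Also, $t_{v_1}=\sum_r\sigma_rg_r$, where $\sigma_r=\pm1$ for separating cuts and $\sigma_r=0$ otherwise. Integrating over the $g_r$ gives
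\begin{equation}\label{topt}
 I(E^2)=\int f(G,E)\,\dd\mu(G),\qquad
 f=\sum\text{const}\cdot\prod_e\omega_e^{-a_e}\prod_r(\Omega_r-\sigma_rE)^{-b_r},
\end{equation}
where $\Omega_r$ is the sum of the $\omega_e$ over cut $r$. The sum is finite, the constants are positive, and the exponents are positive integers with $\sum a_e+\sum b_r=2\nu-L$. At $E=0$ every term is positive, and hence integrable.

\emph{Step 2: dilation.}
Replace $G$ by $e^{-2i\theta}G$, and mark the resulting quantities by a prime. Then $\arg\omega'_e\in[-\theta,0]$. Since $\Re(e^{i\theta}\omega_e'^2)=\omega_e^2\cos\theta$, we have $|\omega_e'|\ge\omega_e\sqrt{\cos\theta}$. Projecting on the direction $e^{-i\theta/2}$ and using $\cos(\theta/2)\ge\sqrt{\cos\theta}$ gives
\begin{equation}\label{lower1}
 |\omega'_e|\ge\omega_e\cos\theta,\qquad |\Omega'_r|\ge\Omega_r\cos\theta .
\end{equation}
Furthermore,
\begin{equation}
 \omega'_e-m_e=\frac{e^{-2i\theta}\mathbf k_e^2}{\omega'_e+m_e}\in\Sigma_\theta .
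\end{equation}
As $\Sigma_\theta$ is a convex cone, a separating cut of mass $M_j$ has $\Omega'_r\in M_j+\Sigma_\theta$. We also have $\Im(-e^{i\theta}\Omega'_r)\le0$. Neither $\Omega_r'$ nor $-\Omega_r'$ lies in $V_\theta$, so $|\Omega'_r\mp E|\ge d$ for $E\in V_\theta$. It follows that, for every cut,
\begin{equation}\label{lower2}
 |\Omega'_r|\le(1+|E|/d)\,|\Omega'_r-\sigma_rE| .
\end{equation}
By~(\ref{lower1}) and~(\ref{lower2}), $|f(e^{-2i\theta}G,E)|$ is at most $f(G,0)$ times the factor in~(\ref{apriori}). Hence
\begin{equation}
 I_\theta(E)=e^{-i\theta L(D-1)}\int f(e^{-2i\theta}G,E)\,\dd\mu(G)
\end{equation}
is analytic on $V_\theta$ and obeys~(\ref{apriori}). Without dilation, the same estimate shows that~(\ref{topt}) is analytic off the real rays $|E|\ge M_1$. It is even in $E$, which proves the first claim.

\emph{Step 3: identification.}
Fix $0<E<M_1$ and consider
\[
 \lambda^{L(D-1)/2}\int f(\lambda G,E)\,\dd\mu(G),\qquad|\arg\lambda|<\pi .
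\]
The estimates of Step~2 hold locally uniformly in $\lambda$. Indeed, $|\lambda|$ changes each $\omega_e$ by a bounded factor, the case $\arg\lambda>0$ follows by conjugation, and $E$ stays away from the cones and from the left half-plane. The expression is therefore analytic in $\lambda$. For $\lambda>0$ it equals $I(E^2)$ by a change of variables, so it is constant. Thus $I_\theta(E)=I(E^2)$ on $(0,M_1)$, and hence in the first quadrant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
First take an integral as in Lemma~\ref{lem:dilation}. Let
\begin{equation}
 W_\theta=\big\{E:\ \Im\big(e^{i\theta}(E-M_j)\big)>0,\ \ \Im\big(e^{2i\theta}(E-M_{j+1})\big)<0\big\},
\end{equation}
omitting the second condition if $j=J$. The first condition excludes the cones at $M_1,\dots,M_j$, and the second excludes the others. So $W_\theta\subset V_\theta$. The sets $W_\theta$ are open and convex, and all contain $(M_j,M_{j+1})$. Any two therefore have a connected intersection that meets the first quadrant, and the $I_\theta$ define a single function on their union.

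This union contains $\mathcal D_j$. For $j=J$, let $\theta\to\pi/2$. For $j<J$ and $E\in\mathcal D_j$, let $\chi_1$ and $\chi_2$ be the angles at $M_j$ and $M_{j+1}$ of the triangle with third vertex $E$. The inequality $|E-M_{j+1}|<M_{j+1}-M_j$ is equivalent to $\chi_1<\pi-\chi_1-\chi_2$. We can thus choose $\chi_1<\theta<(\pi-\chi_2)/2$, and then $E\in W_\theta$.

For divergent integrals we use the regularizing dimension shifts of~\cite{Panzer}; see also~\cite[sects.~2.1 and~2.4, eq.~(2.15)]{MPS}. At Euclidean momenta, they write a dimensionally regularized integral as a finite combination of integrals of the same graph,
\begin{equation}\label{projective}
 \int\delta\Big(1-\sum_e\alpha_e\Big)\,\mathcal U^{w-D/2}\mathcal F^{-w}
 \prod_e\alpha_e^{\nu_e-1}\dd\alpha_e,\qquad w=\nu-\frac{LD}2,
\end{equation}
with raised $D$ and $\nu_e$, each absolutely convergent near $\epsilon=0$. The coefficients are meromorphic in $\epsilon$ and polynomial in $q^2$. (No reduction to master integrals is made.)

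A derivative with respect to $q^2$ multiplies the integrand of~(\ref{projective}) by $w\mathcal F_0/\mathcal F$. Expanding $\mathcal F_0$ into its monomials, which are positive, gives integrals of the same form with $(D,w)\to(D+2,w+1)$. They still converge, because $\mathcal F_0/\mathcal F\le1/|q^2|$ for $q^2<0$. After enough derivatives, $w>0$ and $D>L$, and each term is a multiple of a convergent integral~(\ref{schwinger}).

These terms also converge at $q^2=0$. The ratio $\mathcal F_0/\mathcal U$ is the minimum of $\sum_e\alpha_ei_e^2$ over unit flows $(i_e)$ from $v_0$ to $v_1$. By the max-flow min-cut theorem, there is such a flow with $|i_e|\le m_e/M_1$. Hence $\mathcal F(q^2)/\mathcal F(0)$ lies between $1$ and $1+|q^2|/M_1^2$.

Lemma~\ref{lem:dilation} now applies to each term. For complex $D$, the modulus of $(\det G)^{(D-L-2)/2}$ is its value at $\Re D$, so the continuations are jointly analytic in $E$ and $\epsilon$. The cut plane is simply connected, and so is the union of the first quadrant, $(M_j,M_{j+1})$, and $\mathcal D_j$. We may therefore undo the derivatives by integrating from a Euclidean point. Taking Laurent coefficients in $\epsilon$ completes the proof.
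\end{proof}

\paragraph{The sampling rule.}
From now on we measure $E$ in units of $M_1$, so that $z=E^2$. Choose a \emph{window} $[z_a,z_b]\subset(M_j^2,M_{j+1}^2)$ for $z_0$, and take $\eta=z_a-1$ in~(\ref{sumrule}). Any compact set of values $z_0>1$ that avoids the thresholds is covered by at most $J$ windows. Let $T_N$ denote the Chebyshev polynomial of degree $N$.

Parameterize $\Gamma_\eta$ by
\begin{equation}
 z(\phi)=1-\eta e^{-3i\phi},\qquad|\phi|\le\pi/3 .
\end{equation}
With $N=2n+1$, let $P_1(\phi)$ be the trigonometric polynomial of degree $n$ that interpolates $\Pi(z(\phi))$ at the nodes~\cite{BV}
\begin{equation}\label{arcnodes}
 2\sin\frac{\phi_l}{2}=\cos\frac{(2l-1)\pi}{2N},\qquad l=1,\dots,N .
\end{equation}
By Schwarz reflection, this takes $n+1$ evaluations of $\Pi$.

Let $\Delta$ be the disc in the $E$-plane with diameter $(M_j,M_{j+1})$, or the half-plane $\Re E>M_J$ if $j=J$. Let $\xi(E)$ be the increasing real M\"obius map that sends $\Delta$ to the unit disc and the window to a symmetric interval $[-c,c]$. Choose a weight $g$ that is analytic and nonzero on $\Delta$ and positive on the window; $g=1$ is allowed. Let $P_2(\xi)$ be the polynomial of degree $n'-1$ that interpolates $h=\Im\Pi/g$ at
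\begin{equation}\label{cutnodes}
 \xi_l=c\cos\frac{(2l-1)\pi}{2n'},\qquad l=1,\dots,n' .
\end{equation}

The rule is
\begin{equation}\label{rule}
 \widetilde\sr[K,z_0]=\frac1{2\pi i}\int_{\Gamma_\eta}KP_1\,\dd z+\frac1\pi\int_{z_a}^{z_0}KgP_2\,\dd z .
\end{equation}
It is a linear combination of $n+1+n'$ correlator values and their conjugates. The same values serve for all $K$ and $z_0$. The coefficients are one-dimensional integrals of known functions, which we treat as exact.

\begin{theorem}\label{thm:rule}
For every entire $K$ and every $z_0\in[z_a,z_b]$,
\begin{equation}\label{error}
 |\sr-\widetilde\sr|\le\frac{\delta_1}{2\pi}\int_{\Gamma_\eta}|K|\,|\dd z|
 +\frac{\delta_2}{\pi}\int_{z_a}^{z_0}|K|\,g\,\dd z,
\end{equation}
where $\delta_1=\max_{\Gamma_\eta}|\Pi-P_1|$ and $\delta_2=\max_{[-c,c]}|h-P_2|$ have the following properties.
\begin{enumerate}
\item[(a)] $\delta_1=O(\gamma^{-2n})$, where $\gamma>1$ depends only on the thresholds and $z_a$. If there is one threshold, any $\gamma<1+\sqrt2$ is allowed.
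\item[(b)] $h$ is analytic for $|\xi|<1$, and for $c<r<1$,
\begin{equation}\label{delta2}
 \delta_2\le\frac{\max_{|\xi|=r}|h|}{\sqrt{1-c^2/r^2}\;T_{n'}(r/c)} .
\end{equation}
\item[(c)] If the sampled values of $\Pi$ and $h$ have errors at most $e_1$ and $e_2$, then $\delta_1$ and $\delta_2$ increase by at most $(1+\frac2\pi\log N)e_1$ and $(1+\frac2\pi\log n')e_2$ respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Inequality~(\ref{error}) follows by subtracting~(\ref{rule}) from~(\ref{sumrule}).

(a) Put $X(\psi)=2\sin(\psi/2)$. The function $T_N(X(\psi))$ is proportional to $\prod_l\sin\frac12(\psi-\phi_l)$. The residue theorem therefore gives
\begin{equation}\label{hermite}
 \Pi(z(\phi))-P_1(\phi)=\frac1{2\pi i}\oint\frac{T_N(X(\phi))}{T_N(X(\psi))}\,
 \frac{\Pi(z(\psi))\,\dd\psi}{2\sin\frac12(\psi-\phi)}
\end{equation}
for any contour around $[-\pi/3,\pi/3]$, lying in $|\Re\psi|<\pi$, on and inside which $\Pi(z(\psi))$ is analytic. By Theorem~\ref{thm:domain} and reflection, $\Pi(z(\psi))$ is analytic in a neighbourhood of this closed segment that depends only on the thresholds and $z_a$. Take the contour to be the preimage of the ellipse in the $X$-plane with foci $\pm1$ and semi-axis sum $\gamma$, for $\gamma$ close enough to 1. There $|T_N|\ge(\gamma^N-\gamma^{-N})/2$, whereas $|T_N(X(\phi))|\le1$. This proves the first statement.

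With one threshold, $\Pi(z(\psi))$ is analytic in the whole strip $|\Re\psi|<\pi/2$. Indeed, $|\Re\psi|<\pi/3$ is the physical sheet, and $\pi/3\le|\Re\psi|<\pi/2$ implies $\Re z>1$ and so $\Re E>1$. On the boundary $\psi=\pm\pi/2+iv$ we have
\begin{equation}\label{Xline}
 X^2=2\pm2i\sinh v,\qquad|X|^2=2\cosh v\ge2 .
\end{equation}
For $\gamma<1+\sqrt2$ the ellipse lies in $|X|<\sqrt2$, so its preimage lies in the strip.

(b) Let $\Pi^+$ be the continuation of Theorem~\ref{thm:domain}. It is analytic on $\Delta$, since the lower half of $\Delta$ lies in $\mathcal D_j$. Hence $\big(\Pi^+(E)-\overline{\Pi^+(\bar E)}\big)/2i$ extends $\Im\Pi$ analytically to $\Delta$. By the residue theorem,
\[
 h(\xi)-P_2(\xi)=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{T_{n'}(\xi/c)}{T_{n'}(\zeta/c)}\,\frac{h(\zeta)\,\dd\zeta}{\zeta-\xi}.
\]
Pairing opposite zeros of $T_{n'}$ shows that $|T_{n'}(\zeta/c)|\ge T_{n'}(r/c)$. The mean of $r^2/|\zeta-\xi|^2$ over the circle is $(1-\xi^2/r^2)^{-1}$. The Cauchy--Schwarz inequality then gives~(\ref{delta2}).

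(c) The Lebesgue constant of the zeros of $T_N$ is at most $1+\frac2\pi\log N$~\cite{Rivlin}. Trigonometric interpolation at the nodes~(\ref{arcnodes}) has the same Lebesgue constant~\cite{DV}.
\end{proof}

\paragraph{The charmonium hybrid.}
For the correlator~(\ref{Pip})--(\ref{ABC}), we take
\begin{equation}\label{choice}
 1.4\le E\le4.6,\qquad\xi=\frac{E-2.2}{E+0.2},\qquad g=\frac{z^5}{(z-1)^2},\qquad n=18,\qquad n'=21 .
\end{equation}
Thus $\eta=0.96$ and $c=1/2$, and there are $19+21=40$ evaluations. The weight $g$ absorbs the growth at infinity and the singularity at threshold. The contribution of $\Pi_6$ to a sum-rule can be negative, so we measure errors against the positive quantity
\begin{equation}
 \sr_+[K,z_0]=\frac1\pi\int_1^{z_0}K\,(Af_p+Bf_4)\,\dd z,
\end{equation}
which is the perturbative plus dimension-four part of the sum-rule.

\begin{theorem}\label{thm:hybrid}
Let $K(z)=z^k\exp\big(-a(z-1)-b(z-1)^2\big)$, where $k\in\{0,1\}$, $-11\le a\le4$, and $0\le b\le1.1$. With the choices~(\ref{choice}) and exact samples,
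\begin{equation}\label{main}
 |\sr[K,z_0]-\widetilde\sr[K,z_0]|<5\times10^{-9}\;\sr_+[K,z_0]
 \qquad\text{for all }1.96\le z_0\le21.16 ,
\end{equation}
whatever the subtraction polynomial.
\end{theorem}

\begin{proof}
A real cubic in $z$ is a trigonometric polynomial of degree 9 in $\phi$ and has no imaginary part on the cut. It is reproduced exactly, so we may drop it. We write $x=z-1$.

\emph{Step 1: bounds on $f_p$ and $f_4$.}
Let $\Psi=z^2f_p$. Using $Z'=(2z-1)/2Z$ and $\ell'=1/2Z$ in~(\ref{fp}), we find
\begin{align*}
 \Psi'&=Z(80z^3+40z^2+390z-135)-15\ell\,(48z^2-32z+9),\\
 \Psi''&=Z(320z^2+160z+480)-480\ell\,(3z-1),\\
 \Psi'''&=Z(960z+480)-1440\ell,\qquad\qquad \Psi''''=960f_4 .
\end{align*}
Since $\Psi,\dots,\Psi'''$ vanish at $z=1$, Taylor's formula gives
\begin{equation}\label{taylor}
 f_p(z)=\frac{160x^4}{z^2}\int_0^1(1-s)^3f_4(1+sx)\,\dd s,\qquad
 f_4=\frac{\sqrt x\,(3+2x)}{\sqrt{1+x}} .
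\end{equation}
For $x\ge0$ we have $f_4\ge3\sqrt x$ and $f_4\ge2x$, and so $f_p\ge16x^5/z^2$. For $\Re x\ge0$ we have $|1+x|\ge\max(1,|x|)$, and so $|f_4|\le3|x|^{1/2}+2|x|$. The integrals of $(1-s)^3\sqrt s$ and $(1-s)^3s$ are $32/315$ and $1/20$. Hence
\begin{equation}\label{fpbound}
 |f_p|\le\frac{|x|^4\,(49|x|^{1/2}+16|x|)}{|1+x|^2}\qquad(\Re x\ge0).
\end{equation}

\emph{Step 2: the window.}
With $u=1/z$ and $\beta=\sqrt{1-u}$, we have $h=Ah_p+Bh_4+Ch_6$, where
\begin{gather*}
 h_p=\beta^4\big[\beta(16+8u+166u^2-115u^3+30u^4)-15u^2\ell\,(16-16u+9u^2-2u^3)\big],\\
 h_4=\beta^5u^2(2+u),\qquad h_6=\beta u^4(2-2u+u^2).
\end{gather*}
These functions are bounded and continuous for $\Re E\ge1$, so it suffices to bound them on $E=1+iy$. There $|u|\le1$ and
\[
 |\beta|^4=\frac{y^2(4+y^2)}{(1+y^2)^2}\le\frac43,\qquad
 |u^2\ell|\le\frac{\sqrt{2|y|}}{(1+y^2)^2}\le\frac23 .
\]
The second bound uses $\ell=\int_1^E(E'^2-1)^{-1/2}\dd E'$ and $|E^2-1|\ge2|y|$. The two maxima occur at $y^2=2$ and $y^2=1/7$. Since $|\beta|<1.075$,
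\[
 |h_p|\le\tfrac43\big(1.075\cdot335+15\cdot43\cdot\tfrac23\big)<1054,\qquad|h_4|\le4.3,\qquad|h_6|\le5.4 .
\]
By~(\ref{ABC}), $|h|<1.54$. Letting $r\to1$ in~(\ref{delta2}) and using $T_{21}(2)>5.12\times10^{11}$ gives $\delta_2<3.5\times10^{-12}$.

On the window, $0<u<0.511$. For $u\le0.35$, Step~1 gives $Ah_p\ge16A(1-u)^7>10^{-3}$. On $[0.35,0.511]$, $h_4$ is log-concave and exceeds $0.098$ at both ends. In either case $Ah_p+Bh_4>9.8\times10^{-4}$. The second term of~(\ref{error}) is therefore at most
\begin{equation}\label{windowerror}
 3.6\times10^{-9}\cdot\frac1\pi\int_{z_a}^{z_0}K\,(Af_p+Bf_4)\,\dd z .
\end{equation}

\emph{Step 3: the circle.}
In the closed strip $|\Re\psi|\le\pi/2$, the continued correlator is continuous. It is $O(|z|^3\log|z|)$ as $z\to\infty$ and $O(|x|^{-2})$ as $x\to0$, while the rest of the integrand of~(\ref{hermite}) decays as $e^{-19|\Im\psi|}$. We can thus open the contour into the two lines $\psi=\pm\pi/2+iv$.

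On these lines,~(\ref{Xline}) gives $|X^2-X_l^2|\ge(2-X_l^2)\cosh v$ for each zero $X_l$ of $T_{37}$. Consequently,
\[
 |T_{37}(X)|\ge T_{37}(\sqrt2)\cosh^{37/2}v .
\]
Also, $|2\sin\frac12(\psi-\phi)|^2=2(\cosh v\mp\sin\phi)\ge(2-\sqrt3)\cosh v$. The two lines have the same bound by reflection, so
\begin{equation}\label{delta1}
 \delta_1\le\frac{1}{\pi\sqrt{2-\sqrt3}\;T_{37}(\sqrt2)}\int_{-\infty}^{\infty}
 \frac{|\Pi^+(1-iY)|}{\cosh^{19}v}\,\dd v,\qquad Y=\eta e^{3v}.
\end{equation}
Here $\Pi^+$ is evaluated at $z=1-iY$. It equals the physical-sheet value plus $2i$ times the continuation of $\Im\Pi$.

In~(\ref{Pip}) we have $|t-z|\ge\sqrt{2(t-1)Y}$. By~(\ref{fpbound}), the physical-sheet value obeys
\[
 |\Pi_p|\le\frac{Y^{7/2}}{\pi\sqrt2}\int_0^\infty\frac{49+16\sqrt s}{(1+s)^2}\,\dd s
 =\frac{49+8\pi}{\pi\sqrt2}\,Y^{7/2}<17Y^{7/2}.
\]
Since $Y^{3/2}/(1+Y^2)<0.57$,~(\ref{fpbound}) also gives $|f_p|\le44Y^3$.

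Euler's integral $F=\frac32\int_0^1\sqrt{1-s}\,(1-sz)^{-1}\dd s$ shows that $|F|\le3$ for $\Re z=1$, and that $\Im F=\frac{3\pi}2x^{1/2}z^{-3/2}$ on the cut. Hence $|F^+|\le3+3\pi\sqrt Y(1+Y^2)^{-3/4}<9$. With~(\ref{Pi46}), these bounds give
\begin{equation}\label{linebound}
 |\Pi^+|\le A(17Y^{7/2}+88Y^3)+B(6+10Y+4Y^2)+C(4+4Y^{-1}+3Y^{-2}).
\end{equation}
The integral
\[
 \Lambda(p)=\int_{-\infty}^{\infty}\frac{e^{pv}\,\dd v}{\cosh^{19}v}
 =\frac{2^{18}}{18!}\,\Gamma\Big(\frac{19+p}2\Big)\Gamma\Big(\frac{19-p}2\Big)
\]
is even in $p$ and increases with $|p|$. It satisfies $\Lambda(9)<6.12$ and $\Lambda(11)<21.5$. As $\eta<1$ and $\eta^{-2}<1.1$, the integral in~(\ref{delta1}) is at most
\[
 17A\cdot21.5+(88A+20B+12.1C)\cdot6.12<2.6 .
\]
Finally, $T_{37}(\sqrt2)>\frac12(1+\sqrt2)^{37}>7.2\times10^{13}$, so $\delta_1<2.3\times10^{-14}$.

\emph{Step 4: the kernel.}
We claim that
\begin{equation}\label{kernel}
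 \frac1{2\pi}\int_{\Gamma_\eta}|K|\,|\dd z|\le620\int_1^{z_a}Kf_4\,\dd z .
\end{equation}
On the circle, $\eta\,|z^ke^{-bx^2}|\le0.96\cdot1.96\cdot e^{1.014}<5.2$. On the right we use $f_4\ge3\sqrt x$.

If $a\ge0$, the mean of $|e^{-ax}|$ over the circle is at most the Bessel function value $I_0(3.84)<9.9$. The left-hand side is then below 52. The range $0\le x\le\frac14$ contributes at least $\frac14e^{-1.07}>0.085$ to the integral on the right.

If $a<0$, the left-hand side is below $5.2e^{|a|\eta}$. The range $0.86\le x\le0.96$ contributes at least $0.27e^{|a|\eta-2.12}>0.03e^{|a|\eta}$ to the integral. This proves~(\ref{kernel}) in both cases.

Since $620\pi\delta_1/B<4.5\times10^{-9}$, the first term of~(\ref{error}) is at most
\begin{equation}\label{arcerror}
 4.5\times10^{-9}\cdot\frac1\pi\int_1^{z_a}K\,Bf_4\,\dd z .
\end{equation}
The integration ranges in~(\ref{windowerror}) and~(\ref{arcerror}) do not overlap, so their sum gives~(\ref{main}).
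\end{proof}

\section{Discussion}

For the LSRs~(\ref{lsr}), the kernel has $a=4m_c^2\tau$ and $b=0$, up to a constant factor. With $4m_c^2=6.5025\ \gev^2$, Theorem~\ref{thm:hybrid} covers $k\in\{0,1\}$ and
\[
 0\le\tau\le0.6\ \gev^{-2},\qquad 12.75\ \gev^2\le s_0\le137\ \gev^2 .
\]
This contains the region $0.1\ \gev^{-2}\le\tau\le0.5\ \gev^{-2}$, $8m_c^2\le s_0\le120\ \gev^2$ studied in~\cite{EH}. The rule needs a fifth as many evaluations, and $s_0$ need not be a grid point. Wherever the dimension-six term cancels less than half of $\sr_+$, the discretization error relative to the full sum-rule is below $10^{-8}$.

The same 40 values also give the other two types of sum-rule. FESRs have $a=b=0$. GSRs~\cite{BLR} have a kernel proportional to $t^k\exp(-(\hat s-t)^2/4\tau)$ with $t=4m_c^2z$, so that
\[
 a=\frac{4m_c^2(4m_c^2-\hat s)}{2\tau},\qquad b=\frac{(4m_c^2)^2}{4\tau}.
\]
For $\tau\ge10\ \gev^4$ and $-5\ \gev^2\le\hat s\le40\ \gev^2$, we have $-10.9<a<3.8$ and $b<1.06$. The bound~(\ref{main}) therefore holds over the whole GSR range of~\cite{EH} as well.

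The bound~(\ref{main}) concerns discretization only, whereas the errors observed in~\cite{EH} include those of pySecDec. Errors in the samples enter through Theorem~\ref{thm:rule}(c), with factors below 3.3 on the circle and 3 on the window. A positive-weight rule such as Simpson's has essentially the same worst-case bound with these factors replaced by one. Reaching the accuracy~(\ref{main}) still requires accurate samples. By~(\ref{kernel}), an absolute error $e_1$ on the circle adds at most $6.4\times10^5\,(e_1/\gev^6)\,\sr_+$, uniformly over the kernels considered.

The sample points depend only on the thresholds and the window, and so do the guaranteed rates. Consider any higher-order Wilson coefficient built from admissible graphs whose only threshold is $2m_c$. On the window~(\ref{choice}), Theorem~\ref{thm:rule} gives errors $O(5.8^{-n})$ on the circle and $O(3.7^{-n'})$ on the cut, whatever the number of loops. The prefactors do depend on the diagram. In Theorem~\ref{thm:hybrid} we bounded them using the closed form. For the convergent integrals of Lemma~\ref{lem:dilation}, no closed form is needed, because~(\ref{apriori}) bounds them in terms of the single vacuum integral $I(0)$. That bound grows quickly with the number of propagators.

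We have not treated diagrams with a massless threshold, such as flavour-singlet contributions with a purely gluonic cut. The rates deteriorate as the window approaches a threshold, and we do not claim that the rates or the domains $\mathcal D_j$ are optimal.

\end{document}
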